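\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\um}{u_{\min}}

\title{\bf More critical periods than conjectured\\ in classical Li\'enard centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the period function of the center of the classical Li\'enard equation
\[
\ddot x+f(x)\dot x+x=0,
\]
where $f$ is an odd polynomial of degree $2\ell-1$. De Maesschalck and Dumortier conjectured in 2007 that it has at most $2\ell-2$ critical periods. We split (Theorem~\ref{A}) the derivative of the period into a positive boundary term and a negative remainder, and we unfold degenerate points of a slow-fast equation so that the two compete. In this way we show (Theorem~\ref{B}) that there can be $4\ell-o(\ell)$ critical periods. The conjecture is therefore false for every sufficiently large $\ell$.
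\end{abstract}

\section{Introduction and main results}

The periodic orbits that surround a center of a planar analytic vector field fill an open region, its \emph{period annulus}. If they are labelled by the points of a transverse curve, their periods define an analytic function of one variable, the \emph{period function}. Its isolated critical points are the \emph{critical periods}. Bounding their number in terms of the degree of a polynomial vector field is the counterpart for the time of Hilbert's 16th problem. Much of the work on it follows the paper of Chicone and Jacobs \cite{CJ}, and concerns either quadratic centers (see \cite{MSV,MV}) or lower bounds in arbitrary degree (see \cite{Cen,DT1,DT2}).

As happens with limit cycles, a basic test family in arbitrary degree is formed by the classical Li\'enard equations
\begin{equation}\label{lienard}
\ddot x+f(x)\dot x+x=0.
\end{equation}
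If $f$ is an odd polynomial then the origin is a center. Let $\mathcal C(\ell)$ be the supremum of the number of its critical periods over all odd $f$ of degree $2\ell-1$. De Maesschalck and Dumortier \cite{DD} showed that there are at most $2\ell-2$ critical periods near what they call the central system, and they constructed slow-fast equations with $2\ell-2$ of them. They conjectured that
\[
\mathcal C(\ell)=2\ell-2.
\]
They also reduced the finiteness of $\mathcal C(\ell)$ to a slow-fast problem, part of which was solved by Huzak and Rojas~\cite{HR}. The lower bounds in \cite{Cen,DT1,DT2} are obtained outside the family \eqref{lienard}, and to our knowledge $2\ell-2$ has remained the best lower bound for $\mathcal C(\ell)$. The analogous conjecture on limit cycles, due to Lins, de Melo and Pugh, was refuted by Dumortier, Panazzolo and Roussarie \cite{DPR} by balancing slow divergence integrals. Our goal is to refute the conjecture on critical periods.

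Our approach has a parallel in the work of Mar\'in, Saavedra and Villadelprat \cite{MSV}. They write the Dulac time of an unfolded saddle-node as the sum of an integral along the center manifold, whose derivative is an explicit boundary term, and a remainder. What comes after the passage is negligible because the Dulac map is flat. In their setting the boundary term dominates, so that no critical period bifurcates. We make a splitting of the same kind for \eqref{lienard} with the opposite purpose, namely to make each summand dominate in turn.

To state it, we consider the vector field
\begin{equation}\label{X}
X=\big(y-\Phi(x^2/2)\big)\partial_x-\e x\,\partial_y,
\end{equation}
where $\e>0$ and $\Phi$ is a polynomial. If $\Phi$ has degree $\ell$, a constant rescaling of time brings \eqref{X} to \eqref{lienard} with $f(x)=\e^{-1/2}x\Phi'(x^2/2)$, which is odd of degree $2\ell-1$. In the variable $u=x^2/2$ the orbits satisfy
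\begin{equation}\label{ode}
\frac{dy}{du}=-\frac{\e}{y-\Phi(u)}.
\end{equation}
Two solutions $y_+(u;a)>\Phi(u)>y_-(u;a)$, defined for all $u<a$, end at the point $(a,\Phi(a))$. We call them the \emph{upper} and \emph{lower arcs} of \emph{amplitude} $a$. For $a>0$ these arcs and their mirror images under $x\mapsto -x$ form a periodic orbit in the period annulus. We denote its period by $T(a)$ and we set
\[
\delta_\pm(u):=\pm\,\partial_a y_\pm(u;a).
\]
Both functions are positive and increasing in $u$, see Lemma~\ref{arcs}.

\begin{bigtheo}\label{A}
The period function of \eqref{X} verifies $\sqrt2\,\e\,T'(a)=R_++R_-$, where
\[
R_\pm=\frac{2\delta_\pm(0)}{\sqrt b}-\int_0^b\frac{\delta_\pm(u)-\delta_\pm(0)}{u^{3/2}}\,du-\int_b^a\frac{\delta_\pm(u)}{u^{3/2}}\,du .
\]
Here $b\in(0,a]$ is arbitrary, and neither $R_+$ nor $R_-$ depends on it.
\end{bigtheo}

Our main result is the following application.

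\begin{bigtheo}\label{B}
The number of critical periods of the classical Li\'enard centers satisfies
\[
\liminf_{\ell\to\infty}\frac{\mathcal C(\ell)}{\ell}\geqslant 4.
\]
In particular, $\mathcal C(\ell)>2\ell-2$ for every sufficiently large $\ell$.
\end{bigtheo}

The factor $4$ arises as follows. For small $\e$, a nondegenerate extremum of $\Phi$ can produce two critical periods when the amplitude crosses it. As $\Phi$ has at most $\ell-1$ extrema, this accounts for the number $2\ell-2$. We make almost every extremum act a second time. We place $m$ maxima at nearly the same height and, to their right and at that height, we unfold a point where $\Phi'$ has a zero of order four. The upper arcs that come out of this point graze the $m$ maxima. As the amplitude grows, the boundary term $\delta_+(0)$ increases in $m$ steps, whereas the remainder increases at an almost constant exponential rate. With a suitable unfolding the two cross $2m$ times, at a cost in degree that does not depend on $m$. The same is done with the minima.

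The proof does not give the first degree in which the conjecture fails, and it does not address the finiteness of $\mathcal C(\ell)$.

\section{Auxiliary results}

In this section we consider \eqref{ode} for all real $u$ and $a$, and we put $v_\pm=|y_\pm-\Phi|$. Two changes of variables will be used repeatedly.
\begin{itemize}
\item The change $(y,\Phi)\mapsto(-y,-\Phi)$ interchanges the two arcs and preserves $T$. Hence each statement on upper arcs has a twin for lower arcs.
\item A \emph{rescaling} $u=u_0+\sigma\xi$, $y=y_0+\rho Y$, with $\sigma,\rho>0$, gives an equation of the same type with $\e\sigma/\rho^2$ in place of $\e$. It multiplies $\delta_\pm$ by $\sigma/\rho$.
\end{itemize}
We write $O(\e^\infty)$ for a quantity that is $O(\e^k)$ for all $k$.

\begin{lem}\label{arcs}
The upper arc is defined for all $u<a$. Omitting the subscript $+$, the following holds for $u<\hat u<a$.
\begin{enumerate}[$(a)$]
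\item $\displaystyle 0<\delta(u)=\delta(\hat u)\exp\Big(-\int_u^{\hat u}\frac{\e}{v^2}\Big)\leqslant\delta(\hat u)\exp\Big(-\frac{(y(u)-y(\hat u))^2}{\e(\hat u-u)}\Big)$.
\item $0\leqslant y(u)-\max_{[u,a]}\Phi\leqslant\sqrt{2\e(a-u)}$.
\item If $|\Phi'|\leqslant M$ on $[u,a]$ then $v(u)\geqslant\min\{\sqrt{\e(a-u)},\,\e/(2M)\}$.
\item $\delta(u)v(u)=\e\, e^{E(u)/\e}$, where $E(u):=-\int_u^a\Phi'y'=\e\int_u^a\Phi'/v$.
\item $\displaystyle \e\,\partial_a\log\delta(u)=-\Phi'(a)^2+\Big(\Phi'(u)-\frac{\e}{v(u)}\Big)\delta(u)+\int_u^a\Phi''\delta$.
\item Suppose that $\e\to0$, $a\to a_*$ and $\Phi$ tends to a polynomial $q$ in $C^1$ on compact sets. Put $\bar q(s)=\max_{[s,a_*]}q$. Then $\e\log\delta(u)\to-\int_u^{a_*}(\bar q\,')^2$ for each fixed $u<a_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Near the endpoint we take $v$ as the independent variable. The equation $du/dv=-v/(\e+v\Phi'(u))$ has an analytic solution $u(v;a)=a-v^2/(2\e)+O(v^3)$, and $\delta=-\partial_au/\partial_vu$. Thus $\delta v\to\e$ as $u\to a$, and $\delta=O((a-u)^{-1/2})$ locally uniformly in $a$.

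The function $y$ is decreasing and lies above $\Phi$, which gives the first inequality in $(b)$. Let $y_0=\max_{[u,a]}\Phi$. At the points of $[u,a]$ where $y>y_0$ we have $-((y-y_0)^2)'=2\e(y-y_0)/v\leqslant2\e$, which gives the second. Next, $-v'=\e/v+\Phi'\geqslant\e/(2v)$ whenever $v\leqslant\e/(2M)$, and $(c)$ follows. These bounds show that the arc extends to all $u<a$.

The equality in $(a)$ is the variational equation $\delta'=\e\delta/v^2$. The inequality follows from $\e/v^2=(y')^2/\e$ and the Cauchy--Schwarz inequality. Moreover $(\delta v)'=-(\Phi'/v)\,\delta v$, which proves $(d)$. An integration by parts gives
\[
E(u)=-\Phi'(a)\Phi(a)+\Phi'(u)y(u)+\int_u^a\Phi''y,
\]
and we get $(e)$ by differentiating $\e\log\delta=\e\log\e-\e\log v+E$ with respect to $a$.

In the situation of $(f)$, assertions $(b)$ and $(c)$ show that $y\to\bar q$ uniformly and $\e\log v(u)\to0$. The functions $y$ being monotone, the measures $dy$ converge weakly to $d\bar q$. Hence $E(u)\to-\int_u^{a_*} q'\bar q\,'$. Since almost everywhere $\bar q\,'$ equals either $0$ or $q'$, the result follows from $(d)$.
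\end{proof}

The passage near a nondegenerate extremum is classically described by the Airy equation (see \cite{KS,MR}). We need the following version. Given $z\in\R$, take a nontrivial solution of $\varphi''(Y)+Y\varphi(Y)=0$ that vanishes at $z$, and let $G(z)$ be its next zero. Sturm's comparison theorem gives
\begin{equation}\label{G1}
\max\{z,0\}<G(z)\leqslant\max\{z,1\}+\pi.
\end{equation}
Put $\mathcal M(Y)=\mathrm{Ai}(-Y)^2+\mathrm{Bi}(-Y)^2$. By \cite[\S\S9.7--9.8]{NIST}, that solution is a multiple of $\sqrt{\mathcal M(Y)}\sin\int_z^Y\frac{1}{\pi\mathcal M}$, and
\[
\mathcal M(Y)\sim\frac{1}{\pi\sqrt{|Y|}}\exp\Big(\frac43\max\{-Y,0\}^{3/2}\Big)\quad\text{as }Y\to\pm\infty.
\]
Therefore $G'(z)=\mathcal M(G(z))/\mathcal M(z)$. It follows that $G'$ has a positive lower bound on each half-line $[z_0,\infty)$, and that
\begin{equation}\label{G2}
\log G'(z)=-\tfrac43\max\{-z,0\}^{3/2}+O\big(\log(2+|z|)\big).
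\end{equation}

\begin{lem}\label{fold}
Suppose that, as $\e\to0$, the polynomial $\Phi$ has bounded degree and tends to a polynomial $\Phi_0$ with $\Phi_0'(p)=0$ and $\Phi_0''(p)=-2\kappa<0$. Let $p_\e\to p$ be the corresponding maximum of $\Phi$ and put $\lambda=(\e^2/\kappa)^{1/3}$. Fix $r>0$ such that $\kappa<-\Phi_0''<3\kappa$ on $[p-r,p+r]$. Then the following holds for small $\e$.
\begin{enumerate}[$(a)$]
\item If an upper arc verifies $y_+(p+r)=\Phi(p_\e)+\lambda z$ with $z$ bounded, then
\[
y_+(p-r)=\Phi(p_\e)+\lambda\big(G(z)+o(1)\big)\quad\text{and}\quad\frac{\delta_+(p-r)}{\delta_+(p+r)}=G'(z)+o(1).
\]
\item For the amplitude $a=p_\e$ we have $0<y_+(p-r)-\Phi(p_\e)=O(\lambda)$, $\delta_+(p-r)\geqslant\e$, $\delta_-(p-r)=O(\e^\infty)$ and
\[
\int_{p-r}^a(\delta_++\delta_-)\leqslant C_0\,r\,\delta_+(p-r),
\]
where $C_0$ is an absolute constant.
\end{enumerate}
\end{lem}

\begin{proof}
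The rescaling $u=p_\e+\nu\xi$, $y=\Phi(p_\e)+\lambda Y$, with $\nu=(\e/\kappa^2)^{1/3}$, gives $Y'=-1/(Y-P(\xi))$. Here $P\to-\xi^2$ with its derivatives on compact sets. On the rescaled interval we have $P\leqslant-\xi^2/2$ and $|P'|\leqslant3|\xi|$.

In case $(a)$ we have $Y\geqslant z$, so that $Y-P\geqslant\xi^2/4$ for $|\xi|\geqslant S$ if $S$ is large. The region $|\xi|\geqslant S$ thus contributes $O(1/S)$ to the variation of $Y$ and to $\int(Y-P)^{-2}$, uniformly in $\e$. We may assume that $z\to z_0$. Then $Y$ converges to the solution of $Y'=-1/(Y+\xi^2)$ with $Y(+\infty)=z_0$. Its inverse function solves $d\xi/dY=-Y-\xi^2$, and so $\xi=\varphi'/\varphi$ with $\varphi''+Y\varphi=0$ and $\varphi(z_0)=0$. Hence $Y(-\infty)=G(z_0)$, and the variational equation gives $G'(z_0)=\exp(-\int_\R(Y+\xi^2)^{-2}d\xi)$. This proves $(a)$.

In case $(b)$ let $d_\pm=(\nu/\lambda)\delta_\pm$ be the rescaled variations. By $(b)$, $(c)$ and $(d)$ in Lemma~\ref{arcs}, there is an absolute constant $C$ with $\int_{-1}^0d_\pm\leqslant C$ and $1/C\leqslant d_\pm(-1)\leqslant C$. For $\xi\leqslant-1$ we have $d_\pm\leqslant C$ by monotonicity. We also have $Y_+-P\geqslant\xi^2/2$ there, so $Y_+$ is bounded and $d_+$ is bounded below by a positive absolute constant. Since $\nu\to0$ and $\lambda/\nu=(\kappa\e)^{1/3}$, this proves all the assertions except the one on $\delta_-(p-r)$. That one follows from $(a)$ in Lemma~\ref{arcs}, because $y_-(p_\e-\nu)-y_-(p-r)\geqslant\kappa r^2/2-o(1)$.
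\end{proof}

We next choose the heights of $m$ consecutive maxima so that the derivative of the passage over them oscillates around an exponential.

\begin{lem}\label{chain}
Given $m\geqslant1$ and $0<k_-<k_+$, there exist $\mu,L>0$ and $J\geqslant1$ with the following property. For any $k_1,\dots,k_m\in[k_-,k_+]$ there are $B_0>0$ and
$0=t_0<t_1'<t_1<\dots<t_m'<t_m\leqslant L$
such that the maps
\[
g_j(t)=t_j+k_j^{-1/3}G\big(k_j^{1/3}(t-t_j)\big)\quad\text{and}\quad g=g_m\circ\dots\circ g_1
\]
verify:
\begin{enumerate}[$(a)$]
\item $g'(t)<\frac1{10}B_0e^{\mu t}$ at $t_0,\dots,t_m$, and $g'(t)>10B_0e^{\mu t}$ at $t_1',\dots,t_m'$;
\item $(g_m\circ\dots\circ g_j)'\geqslant1/J$ on $[0,\infty)$ for $j=1,\dots,m$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $s_j=9/(16k_j)$, $s_*=9/(16k_+)$ and $\tau_j=s_1+\dots+s_j$, with $\tau_0=0$. For a large $\Gamma$ we define
\[
t_j=\Gamma\tau_j,\quad t_j'=\Gamma(\tau_j-s_j/4),\quad\mu=\sqrt\Gamma,\quad\log B_0=\Gamma^{3/2}(s_*/16-\tau_m).
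\]
The error terms below depend only on $m$ and $k_\pm$. Let $t=\Gamma\tau$ with $\tau\in[\tau_{j-1},\tau_j]$. By \eqref{G1}, in the composition $g(t)$ the map $g_i$ is evaluated at $\Gamma\max\{\tau,\tau_{i-1}\}+O(1)$. We apply \eqref{G2}, noting that $\frac43\sqrt{k_i}=s_i^{-1/2}$. Up to $O(\sqrt\Gamma)$, the contribution of $g_i$ to $\log g'(t)$ is $0$ for $i<j$, it is $-\Gamma^{3/2}s_j^{-1/2}(\tau_j-\tau)^{3/2}$ for $i=j$, and it is $-\Gamma^{3/2}s_i$ for $i>j$. Consequently
\[
\log\frac{g'(t)}{B_0e^{\mu t}}=\Gamma^{3/2}\Big((\tau_j-\tau)-s_j^{-1/2}(\tau_j-\tau)^{3/2}-\frac{s_*}{16}\Big)+O(\sqrt\Gamma).
\]
The bracket equals $-s_*/16$ at $\tau_{j-1}$ and $\tau_j$, and it equals $s_j/8-s_*/16\geqslant s_*/16$ at $\tau_j-s_j/4$. This proves $(a)$ for some $\Gamma=\Gamma(m,k_-,k_+)$, with $L=9m\Gamma/(16k_-)$. Assertion $(b)$ holds because $g_j(t)>t$ and $G'$ has a positive lower bound on $[-k_+^{1/3}L,\infty)$.
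\end{proof}

The exponential will come from an unfolding of the germ $H+c(u-w)^5$, with $c>0$, that we now describe. Let
\[
q(\xi)=\frac{\xi^4}4+\frac{\xi^3}3-\xi^2\quad\text{and}\quad P_D(\xi)=\int_0^\xi q'(s)\Big(1+\frac sD\Big)ds.
\]
Then $q'=(\xi+2)\xi(\xi-1)$ and $q(-2)<q(1)<q(0)$. For $\alpha\in(0,1]$ we define $\beta(\alpha)\in(-2,0)$ by $q(\beta(\alpha))=q(\alpha)$, and we set
\[
\Lambda(\alpha)=\int_{-2}^{\beta(\alpha)}(q')^2,\qquad\chi_+(\alpha)=q'(\alpha)^2,\qquad\chi_-(\alpha)=|q'(\alpha)|\,q'(\beta(\alpha)).
\]
The function $\Lambda$ is positive and strictly decreasing, and $\chi_-/\chi_+\to\infty$ as $\alpha\to1$. Given $\mu,L>0$, we can therefore fix $\alpha_*\in(0,1)$ such that the real number $n:=1+\chi_-(\alpha_*)/\chi_+(\alpha_*)$ satisfies
\begin{equation}\label{n}
n>2\mu L\quad\text{and}\quad e^{\mu t}\leqslant(1-\mu t/n)^{-n}\leqslant2e^{\mu t}\ \text{ for }t\in[0,L].
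\end{equation}
We put $U_*=n\chi_+(\alpha_*)/\mu$ and fix $0<\alpha_-<\alpha_*<\alpha_+<1$. The unfolding depends on a parameter
\[
D\in[D_-,D_+]:=\big[\,|\log\e|^{1/8},|\log\e|^{1/6}\,\big]
\]
through the quantities
\[
\eta=\frac{3\Lambda(\alpha_*)}{2\log D},\qquad\sigma=\Big(\frac{\e}{25c^2D^2\eta}\Big)^{1/9}=\e^{1/9+o(1)},\qquad\rho=5cD\sigma^5=\e^{5/9+o(1)}.
\]
It is given by the quintic polynomial
\begin{equation}\label{jet}
H+\rho\,P_D\Big(\frac{u-w}\sigma\Big),
\end{equation}
which tends to $H+c(u-w)^5$ as $\e\to0$ because $D\sigma\to0$.

\begin{prop}\label{quintic}
Fix $c,r,\omega_0,B,\mu,L>0$ and put $\omega=\omega_0\e^{2/3}$. Suppose that \eqref{jet} is the Taylor polynomial of degree five of $\Phi$ at $w$, and that $|\Phi^{(6)}|\leqslant c/r$ on $[w-r,w+r]$. For the amplitude $a=w+\sigma\alpha$, with $\alpha\in[\alpha_-,\alpha_+]$, define
\[
Z(\alpha)=y_+(w-r),\qquad U(\alpha)=\frac{\sigma\eta}{\omega}\,\delta_+(w-r),\qquad V(\alpha)=\frac{\sigma^2\eta D}{\omega}\,\delta_-(w-3\sigma).
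\]
Then the following holds as $\e\to0$, uniformly in $\alpha$, $D$ and $\Phi$.
\begin{enumerate}[$(a)$]
\item $Z-H=o(\e^{1/2})$.
\item $U\to\infty$ if $D=D_-$ and $U\to0$ if $D=D_+$. Moreover $V(\alpha_-)\to0$ and $V(\alpha_+)\to\infty$.
\item Assume that $U(\alpha_0)=U_*$ and $V(\alpha_0)=BU_*$. Then for $t\in[0,L]$ there is an amplitude $a=a(t)=w+O(\sigma)$, increasing in $t$, such that $y_+(w-r)=Z(\alpha_0)+\omega t$. Setting $b=w-2D\sigma$, its arcs verify
\[
\delta_+(w-r)\geqslant\e,\qquad\delta_+(b)\leqslant2\delta_+(w-r),\qquad\delta_-(w-r)=O(\e^\infty)
\]
and
\[
\frac12Be^{\mu t}\leqslant\frac1{\delta_+(w-r)}\Big(\int_b^a\delta_++\int_{w-r}^a\delta_-\Big)\leqslant5Be^{\mu t}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The rescaling $u=w+\sigma\xi$, $y=H+\rho Y$ brings \eqref{ode} to $Y'=-\eta/(Y-P(\xi))$, and we apply Lemma~\ref{arcs} to this equation. In this proof $v_\pm=|Y_\pm-P|$, $d_\pm=(\sigma/\rho)\delta_\pm$ and $\xi_r=-r/\sigma$. To get uniformity it suffices to argue along sequences on which $\alpha$ converges.

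By Taylor's formula, $P-P_D\to0$ in $C^2([-2D,2D])$ and $|P-P_D|\leqslant|\xi|^5/(3600D)$ on $[\xi_r,0]$. Since $P_D=q+\frac1D(\frac15\xi^5+\frac14\xi^4-\frac23\xi^3)$, we see that $P\to q$ in $C^2$ on compact sets and that, for small $\e$,
\begin{equation}\label{P}
\begin{gathered}
P^{(j)}=O(D^{4-j})\text{ on }[-2D,1]\text{ for }j=0,1,2,\\
P\geqslant\xi^4/40\text{ on }[-D,-3],\qquad P\leqslant-\xi^4/10\text{ on }[\xi_r,-2D].
\end{gathered}
\end{equation}
Also $P'\leqslant-c_1$ on $[\alpha/2,\alpha]$ for some constant $c_1>0$.

\medskip\noindent\emph{The upper arc.}
By $(d)$ in Lemma~\ref{arcs} we have $d_+=e^{E/\eta}|Y_+'|$. On $[\alpha/2,\alpha]$ the exponent satisfies $E(\xi)\leqslant-c_1(Y_+(\xi)-Y_+(\alpha))$, and hence $\int_{\alpha/2}^\alpha d_+\leqslant\eta/c_1$. By $(f)$ we have $d_+(\alpha/2)\to0$. Since $\eta\log D$ is constant, $(f)$ also provides a constant $K$ with $d_+(-K)\leqslant D^{-5}$. The monotonicity of $d_+$ and \eqref{P} then give
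\begin{equation}\label{up1}
\int_{-2D}^\alpha(1+|P''|)\,d_+\to0.
\end{equation}
On $[\xi_r,-2D]$ we have $Y_+\geqslant P(-D)>0$, so that $v_+\geqslant\xi^4/10$. Thus $Y_+$ varies by $o(1)$ on this interval. Using $(a)$ there, and $(e)$ at $\xi=-2D$, we obtain
\begin{equation}\label{up2}
d_+(\xi_r)=(1+o(1))\,d_+(-2D)\quad\text{and}\quad\eta\,\partial_\alpha\log d_+(-2D)=-\chi_+(\alpha)+o(1).
\end{equation}
By $(b)$ we get $Y_+(\xi_r)=O(D^4)$. Hence $Z-H=O(\rho D^4)$, which proves the first assertion of the proposition.

Next, $E(-2D)=O(D^7)$ and $v_+(-2D)=O(D^4)$, whereas $Y_+(-D)-Y_+(-K)\geqslant D^4/40-O(1)$. So $(d)$ and $(a)$ give, respectively, the two inequalities
\[
e^{-CD^7/\eta}\leqslant d_+(\xi_r)\leqslant e^{-D^7/(C\eta)}
\]
for some constant $C$. Now $U=(\rho\eta/\omega)\,d_+(\xi_r)=\e^{-1/9+o(1)}d_+(\xi_r)$. The quotient of $D^7/\eta$ by $|\log\e|$ tends to $0$ for $D=D_-$ and to $\infty$ for $D=D_+$. This proves the assertions on $U$.

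\medskip\noindent\emph{The lower arc.}
Write $\beta=\beta(\alpha)$. We claim that
\begin{equation}\label{low1}
d_--|q'(\alpha)|\,\mathbf 1_{(\beta,\alpha)}\to0\quad\text{in }L^1([-3,\alpha]).
\end{equation}
By $(b)$ in Lemma~\ref{arcs}, $v_-=q-q(\alpha)+o(1)$ uniformly on $[\beta,\alpha]$. On $[\alpha/2,\alpha)$ consider $\phi=-v_-'=\eta/v_--P'\geqslant c_1$. We have $\phi'=\eta\phi/v_-^2-P''$ and $d_-'=\eta d_-/v_-^2$, and $d_-/\phi\to1$ as $\xi\to\alpha$. Therefore
\[
d_-(\xi)=\phi(\xi)\exp\Big(-\int_\xi^\alpha\frac{P''}{\phi}\Big).
\]
Here $\phi\to-q'$ pointwise. The convergence also holds in $L^1$, because $\int_{\alpha/2}^\alpha\eta/v_-$ is the variation of $Y_-$, which tends to zero. The exponential factor is bounded and tends to $q'(\alpha)/q'(\xi)$. So $d_-\to|q'(\alpha)|$ on $[\alpha/2,\alpha)$, pointwise and in $L^1$. The pointwise limit extends to $(\beta,\alpha/2]$ by $(a)$, and $d_-\to0$ on $[-3,\beta)$ by $(f)$. As $d_-$ is monotone, \eqref{low1} follows by dominated convergence.

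We apply $(f)$ and $(e)$ to $-P$ at $\xi=-3$. On account of \eqref{low1},
\begin{equation}\label{low2}
\begin{aligned}
\eta\log d_-(-3)&=-\Lambda(\alpha)+o(1),\\
\eta\,\partial_\alpha\log d_-(-3)&=-q'(\alpha)^2-|q'(\alpha)|\big(q'(\alpha)-q'(\beta)\big)+o(1)=\chi_-(\alpha)+o(1).
\end{aligned}
\end{equation}
On $[-D,-3]$ we have $Y_-\leqslant P(-2)<0$, so that $v_-\geqslant\xi^4/40$ and $d_-=(1+o(1))d_-(-3)$ uniformly. On $[\xi_r,-2D]$ we have $Y_-(-3)-Y_-(\xi)\geqslant\xi^4/10-O(1)\geqslant|\xi|$, so that $d_-(\xi)\leqslant e^{-|\xi|}d_-(-3)$ by $(a)$. In particular $\delta_-(w-r)=O(\e^\infty)$. Using monotonicity on $[-2D,-D]$, we conclude that
\begin{equation}\label{low3}
1-o(1)\leqslant\frac1{D\,d_-(-3)}\int_{\xi_r}^{-3}d_-\leqslant2+o(1).
\end{equation}
Finally, the definitions of $\sigma$ and $\rho$ give
\begin{equation}\label{V}
V=\frac{\sigma\rho\eta}{\omega}\,D\,d_-(-3)=\frac1{\omega_0}\Big(\frac{\eta}{5cD}\Big)^{1/3}D\,d_-(-3).
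\end{equation}
Since $\frac23\eta\log D=\Lambda(\alpha_*)$, we get $\eta\log V=\Lambda(\alpha_*)-\Lambda(\alpha)+o(1)$. This proves the assertions on $V$. It also shows that $\alpha_0\to\alpha_*$ under the hypothesis of $(c)$.

\medskip\noindent\emph{Comparison of the two arcs.}
We now evaluate $\chi_\pm$ at $\alpha_*$ and take $\alpha=\alpha_0+\eta s$ with $0\leqslant s\leqslant(\log2)/\chi_+$. Integrating the derivatives in \eqref{up2} and \eqref{low2} we find
\[
U(\alpha)=(1+o(1))\,U_*e^{-\chi_+s}\quad\text{and}\quad V(\alpha)=(1+o(1))\,BU_*e^{\chi_-s}.
\]
The function $t=(Z(\alpha)-Z(\alpha_0))/\omega$ satisfies $dt/ds=U$. Hence $t=\frac n\mu(1-e^{-\chi_+s})+o(1)$, and its range contains $[0,L]$ by \eqref{n}. This defines $a(t)$ and shows that
\[
V/U=(1+o(1))\,B\,(1-\mu t/n)^{-n}.
\]
By \eqref{V} we have $D\,d_-(-3)\to\infty$, so the integrals $\int_{-2D}^\alpha d_+$ and $\int_{-3}^\alpha d_-$, which are bounded by \eqref{up1} and \eqref{low1}, are negligible with respect to the one in \eqref{low3}. Thus the quotient to be estimated equals
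\[
\frac{\sigma D\,d_-(-3)}{d_+(\xi_r)}=\frac VU
\]
multiplied by a factor between $1-o(1)$ and $2+o(1)$, and its bounds follow from \eqref{n}. Lastly, $\delta_+(w-r)=\omega U/(\sigma\eta)\geqslant\e$, and $\delta_+(b)\leqslant2\delta_+(w-r)$ by \eqref{up2}.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

\begin{proof}[\bf Proof of Theorem \ref{A}]
Let $W=y_+-y_-$, so that $W'=-\e(1/v_++1/v_-)$ and $W(a)=0$. Since $|\dot x|=v_\pm$ and $dx=du/\sqrt{2u}$, the symmetry of the orbit and an integration by parts give
\[
\sqrt2\,\e\,T(a)=-2\int_0^a\frac{W'(u)}{\sqrt u}\,du=\frac{2W(0)}{\sqrt a}+\int_0^a\frac{W(0)-W(u)}{u^{3/2}}\,du.
\]
We can differentiate under the integral sign, because $W$ is analytic near $u=0$ and $\partial_aW=\delta_++\delta_-=O((a-u)^{-1/2})$. The two terms $\mp W(0)a^{-3/2}$ cancel, and we obtain the formula with $b=a$. The general case follows from $\int_b^au^{-3/2}du=2/\sqrt b-2/\sqrt a$.
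\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
Fix $m\geqslant3$. We shall prove that for every large $N$ there exist $\e>0$ and a polynomial $\Phi$ of degree less than $(2m+24)N$ such that
\begin{equation}\label{goal}
T'\text{ changes sign at least }8(m-2)N-16m\text{ times.}
\end{equation}
This implies the result. Indeed, given a large $\ell$, take $N=\lfloor\ell/(2m+24)\rfloor$ and add to $\Phi$ a multiple of $u^\ell$ so small that these sign changes persist. As $T$ is analytic, each of them gives a critical period. Hence $\liminf\mathcal C(\ell)/\ell\geqslant4(m-2)/(m+12)$, and we let $m\to\infty$.

The constants in the proof of \eqref{goal} are chosen in the order $m$, $N$, $c$, $r$, $\e$.

\medskip\noindent\emph{Step 1. The unperturbed polynomial.}
We use the following theorem of Davis \cite{Davis}: if the consecutive differences of $d-1$ real numbers are nonzero and alternate in sign, then these numbers are the successive critical values of a real polynomial of degree $d$ with $d-1$ distinct real critical points.

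Take the sequence $1,-1,\dots,1,-1$ of length $2m+4$. Replace each of its first two and last two terms $\pm1$ by the five terms $\pm(1,1-\zeta,1,1-\zeta,1)$, with $\zeta>0$ small. Davis' theorem gives polynomials of degree $2m+21$. We place their extreme critical points at $\pm1$, so that they are bounded by $1$ on $[-1,1]$. Along some sequence $\zeta\to0$ their critical points converge and they tend to a polynomial $Q$. It takes the values $1$ and $-1$, so $Q'\not\equiv0$ and the roots of $Q'$ are the limits of those critical points. Since $Q$ is strictly monotone between distinct consecutive roots of $Q'$, two consecutive critical points merge exactly when their limit values agree.

Thus $Q$ has $2m+4$ critical points, with values alternately $1$ and $-1$. The first two and the last two are zeros of order five of $Q'$, and the others are simple. By an affine change of variable we now place the smallest and largest real zeros of $Q$ at $-1$ and $1$. Then $|Q|\leqslant1$ on $[-1,1]$, and all the critical points lie in $(-1,1)$.

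We replicate this pattern by a polynomial pull-back, a device used for limit cycles in \cite{CL}. The formula
\[
\Phi_*(u)=Q(\cos N\theta),\quad\text{where }u=\sin^2(\theta/2)\text{ and }\theta\in[0,\pi],
\]
defines a polynomial in $u$ of degree $(2m+21)N$. The values $\theta=i\pi/N$ divide $[0,1]$ into \emph{cells} $I_1,\dots,I_N$, numbered from left to right, of length at most $\pi/(2N)$. In each cell $\Phi_*$ vanishes at the endpoints and has $2m+4$ interior extrema, with values $\pm1$. The first two and the last two are \emph{flat}, meaning that the first nonzero derivative there is the sixth. Between them lie $m$ nondegenerate maxima and $m$ nondegenerate minima.

We say that a cell is \emph{good} if $\pi/m\leqslant\theta\leqslant\pi-\pi/m$ on it. There are at least $(1-2/m)N-2$ good cells, and on them $u\geqslant\um:=\sin^2(\pi/2m)$. The last two flat extrema of a good cell, which are a maximum and a minimum, will be called \emph{active}. At a nondegenerate extremum of a good cell, with $z=\cos N\theta$, we have
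\[
\frac{|\Phi_*''|}{2N^2}=\frac{2|Q''(z)|(1-z^2)}{\sin^2\theta}\in(k_-,k_+),
\]
where $k_\pm>0$ depend only on $m$. Let $\mu$, $L$ and $J$ be given by Lemma~\ref{chain}. They do not depend on $N$, and from now on we fix any
\begin{equation}\label{N}
N\geqslant10J\um^{-3/2}.
\end{equation}

\medskip\noindent\emph{Step 2. Separation of the cells.}
To each polynomial of degree less than $(2m+24)N$ near $\Phi_*$ we associate its Taylor polynomials of degree five at the $4N$ flat extrema of $\Phi_*$, and its critical values near the $2mN$ nondegenerate ones. The differential of this map at $\Phi_*$ sends a polynomial to its Taylor polynomials at the former points and its values at the latter. It is invertible by Hermite interpolation. These data are therefore local coordinates.

For a small $c>0$ put $H_i=1+ic$. We define $\Phi_0$ by modifying the coordinates of $\Phi_*$ in each good cell $I_i$ as follows. The nondegenerate critical values $\pm1$ become $\pm H_i$, and at each active point $w$ the Taylor polynomial $\pm1$ becomes $\pm(H_i+c(u-w)^5)$. The other coordinates are unchanged.

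Near the flat maxima the sixth derivative of $\Phi_0$ is bounded above by a negative constant. Hence $\Phi_0\leqslant1$ near the inactive ones. Near the active maximum $w$ of $I_i$ we have $\Phi_0\leqslant H_i+O(c^6)<H_{i+1}$, and $\Phi_0<H_i$ to the left of $w$. Let $p_1>\dots>p_m$ be the maxima of $\Phi_0$ that come from the nondegenerate maxima of $\Phi_*$ in $I_i$. For small $c$ we obtain
\begin{equation}\label{visible}
\Phi_0(p_j)=H_i\quad\text{and}\quad\Phi_0<H_i\ \text{ on }[0,w)\setminus\{p_1,\dots,p_m\}.
\end{equation}
The same holds for $-\Phi_0$ and the active minima. We fix $c$ so that, in addition, $|\Phi_0-\Phi_*|<1/4$ on $[0,1]$ and all the numbers $k_j=|\Phi_0''(p_j)|/(2N^2)$, for maxima and minima, lie in $[k_-,k_+]$.

We then fix $r>0$ so small that the $r$-neighbourhoods of the active points and of the points $p_j$ are disjoint and contained in their cells, the condition on $r$ in Lemma~\ref{fold} holds at each $p_j$, and
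\begin{equation}\label{r}
r\max_{[0,1]}|\Phi_0^{(6)}|<c,\qquad 6C_0Jr\um^{-3/2}\leqslant1,\qquad\Big(\frac{w}{w-r}\Big)^{3/2}\leqslant\frac32\ \text{ for each active }w.
\end{equation}

\medskip\noindent\emph{Step 3. Choice of the unfolding.}
Put $\omega=(\e/N)^{2/3}$. We describe the construction at the active maximum $w$ of a good cell $I_i$. At the active minima it is applied to $-\Phi$. Lemma~\ref{chain} associates to $k_1,\dots,k_m$ the numbers $B_0$, $t_j$ and $t_j'$, and we take $B=wB_0$ in Proposition~\ref{quintic}. We attach to $w$ three unknowns
\[
(\alpha_0,D,h)\in[\alpha_-,\alpha_+]\times[D_-,D_+]\times[-\e^{1/2},\e^{1/2}].
\]
Let $\Phi$ have at $w$ the Taylor polynomial \eqref{jet} with $H=H_i$, and let its critical value near $p_j$ be
\[
H_i+h+\omega t_j,\qquad j=1,\dots,m.
\]
We do this at all the active points at once, each with its own unknowns, and we keep the remaining coordinates of $\Phi_0$. For small $\e$ this defines a polynomial $\Phi$. It depends continuously on the unknowns and tends to $\Phi_0$ as $\e\to0$, uniformly with respect to them.

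At each active point we impose the equations
\[
V(\alpha_0)-BU_*=0,\qquad U(\alpha_0)-U_*=0,\qquad Z(\alpha_0)-H_i-h=0.
\]
The Poincar\'e--Miranda theorem \cite{Kulpa} asserts that $d$ continuous functions on a box in $\R^d$ have a common zero if, for each $j$, the $j$th function is positive on one of the two faces where the $j$th variable is extremal and negative on the other. By $(a)$ and $(b)$ in Proposition~\ref{quintic}, our three functions have this property with respect to $\alpha_0$, $D$ and $h$ respectively, whatever the values of the other unknowns. So for each small $\e$ the whole system has a solution. We fix the corresponding $\Phi$.

\medskip\noindent\emph{Step 4. The sign of $T'$.}
By symmetry it suffices to treat the maxima and the zeros of $\Phi_*$ in a good cell $I_i$. We first record two consequences of Theorem~\ref{A} for $b<a$ in $I_i$.

Suppose that $y_+(b)\geqslant H_i-o(1)$ and $\delta_+(b)\leqslant3J\delta_+(0)$. To the left of $I_i$ the function $v_+$ is bounded away from zero by \eqref{visible}, and so $\delta_+(u)-\delta_+(0)=O(\e u)\delta_+(0)$ there. The part of $I_i$ to the left of $b$ contributes at most $3J\frac{\pi}{2N}\um^{-3/2}\delta_+(0)\leqslant\frac12\delta_+(0)$ to the first integral in $R_+$, by \eqref{N}. Since $b\leqslant1$, for small $\e$ we get
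\begin{equation}\label{Rp}
\frac{\delta_+(0)}{\sqrt b}\leqslant R_++\int_b^a\frac{\delta_+}{u^{3/2}}\,du\leqslant\frac{2\delta_+(0)}{\sqrt b}.
\end{equation}
Suppose next that $a-b$ is bounded away from zero and $\delta_-(b)=O(\e^\infty)$. By $(a)$ and $(c)$ in Lemma~\ref{arcs} we have $\delta_-(u)-\delta_-(0)=O(u/\e)\delta_-(b)$ on $[0,b]$. Hence
\begin{equation}\label{Rm}
R_-=-\int_b^a\frac{\delta_-}{u^{3/2}}\,du+O(\e^\infty).
\end{equation}
We now consider three types of amplitude.

\smallskip
$(i)$ \emph{If $a\in I_i$ is a zero of $\Phi_*$, then $T'(a)<0$.} By $(b)$, $(c)$ and $(d)$ in Lemma~\ref{arcs}, at $u=a-\e$ the quotient $v_\pm/\e$ lies between two positive constants and $E=O(\e)$. So $\delta_\pm(a-\e)$ also lies between two positive constants. We have $|y_\pm(a-\e)|<1/3$. On the other hand $\pm y_\pm(0)>2/3$, because the cell $I_1$ is not good and contains points where $\Phi_*=\pm1$. Thus $\delta_\pm(0)=O(\e^\infty)$ by $(a)$ in Lemma~\ref{arcs}. Taking $b=a$ in Theorem~\ref{A} and keeping only the part of the integral over $[a-\e,a]$, we get $R_\pm\leqslant-\e\,\delta_\pm(a-\e)+O(\e^\infty)<0$.

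\smallskip
For the other two types we follow an upper arc that travels to the left at a height $H_i+h+\omega t$, with $t\geqslant0$ bounded. On $[0,w-r]$, outside the intervals $(p_j-r,p_j+r)$, the function $v_+$ is bounded away from zero by \eqref{visible}. There $y_+$ varies by $O(\e)=o(\omega)$, and $\delta_+$ by a factor $1+O(\e)$. At $p_j$ the scale in Lemma~\ref{fold} is $\lambda=k_j^{-1/3}\omega$. Hence, by $(a)$ in that lemma, the passage over $p_j$ replaces $t$ by $g_j(t)+o(1)$ and multiplies $\delta_+$ by $g_j'(t)+o(1)$.

\smallskip
$(ii)$ \emph{If $a$ is the maximum of $\Phi$ near $p_j$, then $T'(a)>0$.} Take $b=p_j-r$. By $(b)$ in Lemma~\ref{fold}, the upper arc reaches $u=b$ with a bounded $t\geqslant t_j$. It then passes over $p_{j+1},\dots,p_m$, and so $\delta_+(b)\leqslant3J\delta_+(0)$ by $(b)$ in Lemma~\ref{chain}. From \eqref{Rp}, \eqref{Rm}, Lemma~\ref{fold} and \eqref{r} we obtain
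\[
R_++R_-\geqslant\Big(\frac1{3J}-C_0r\um^{-3/2}\Big)\delta_+(b)+O(\e^\infty)\geqslant\frac{\e}{6J}+O(\e^\infty)>0.
\]

\smallskip
$(iii)$ \emph{For the amplitudes $a(t)$ in Proposition~\ref{quintic} we have $T'(a(t_j))<0<T'(a(t_j'))$.} By Step 3 the upper arc satisfies $y_+(w-r)=H_i+h+\omega t$. It passes over all the points $p_j$, and therefore
\[
\delta_+(0)=\big(g'(t)+o(1)\big)\,\delta_+(w-r).
\]
In particular $\delta_+(w-2D\sigma)\leqslant2\delta_+(w-r)\leqslant3J\delta_+(0)$. We apply \eqref{Rp} with $b=w-2D\sigma$ and \eqref{Rm} with $b=w-r$. On $[w-r,a]$ we have $1-o(1)\leqslant(w/u)^{3/2}\leqslant3/2$ by \eqref{r}. Since $B=wB_0$, assertion $(c)$ in Proposition~\ref{quintic} yields
\[
g'(t)-\frac{15}2B_0e^{\mu t}-o(1)\leqslant\frac{\sqrt w\,(R_++R_-)}{\delta_+(w-r)}\leqslant2g'(t)-\frac12B_0e^{\mu t}+o(1).
\]
By $(a)$ in Lemma~\ref{chain}, for small $\e$ the right-hand side is negative at $t_0,\dots,t_m$ and the left-hand side is positive at $t_1',\dots,t_m'$.

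\smallskip
It remains to count. The zeros of $\Phi_*$ divide a good cell into $2m+4$ intervals, each containing one extremum of $\Phi_*$ in its interior. By $(i)$ and $(ii)$, $T'$ changes sign at least twice in each of the $2m$ intervals with a nondegenerate extremum. By $(iii)$ it changes sign at least $2m$ times in each of the two intervals with an active point. This gives $8m$ sign changes in each good cell. As there are at least $(1-2/m)N-2$ good cells, \eqref{goal} follows.
\end{proof}

\end{document}
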